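\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Existence, stability and instability of gap solitons in a hollow optical fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the model of a hollow-core fiber in which a linear dispersionless core mode is coupled to a nonlinear surface mode with third-order dispersion. Simulations had suggested that solitons fill its bandgap, and that all of them are stable. We prove the first statement, for all values of the parameters and all admissible boosts, and disprove the second. If the group-velocity mismatch is large, fundamental solitons near the top of the gap are exponentially and orbitally unstable, although they satisfy the Vakhitov-Kolokolov criterion. The instability condition is explicit, and is the same for quiescent and moving solitons. We also prove that, if each dispersion branch has a single, nondegenerate stationary point, the solitons are spectrally stable near the bottom of the gap. As the boost approaches its lower limit, this stability region spreads over the whole lower half of the gap.
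\end{abstract}

\maketitle

Gap solitons (GSs) have been a central topic in nonlinear optics since they were predicted \cite{Mills}, found in an exact form \cite{exact}, and observed \cite{experiment} in periodic structures. Their stability is a delicate issue, because the Hamiltonian has infinitely many directions of either sign. For Bragg gratings, Barashenkov, Pelinovsky and Zemlyanaya \cite{BPZ} discovered oscillatory and translational instabilities by perturbative and numerical methods. Rigorous results include the existence of GSs in periodic potentials \cite{Pankov} and near band edges of coupled-mode systems \cite{Dohnal}. Stability has been proved in the integrable Thirring model \cite{Thirring}, and for small solitons of the Soler model with one-dimensional nonlinearities stronger than cubic \cite{BC}.

Hollow-core fibers, which can guide very powerful solitons \cite{Gaeta}, offer another setting for GSs. Merhasin and Malomed \cite{MM} and, independently, Skryabin \cite{Skryabin} showed that a gap may open at an avoided crossing of core and surface modes. It was concluded in Ref.~\cite{MM}, from simulations, that solitons fill this gap and are all stable. A later numerical study \cite{AMM} pointed to weak instabilities. To our knowledge, no proof of existence, stability or instability has been given for the full model. The objective of this work is to supply all three. They are stated below as Results I, II and III.

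In the reference frame boosted by $\delta$, the model of Ref.~\cite{MM} is
\begin{eqnarray}
iu_z-i(c+\delta)u_\tau+\tfrac12u_{\tau\tau}+i\gamma u_{\tau\tau\tau}+|u|^2u+v&=&0, \label{u}\\
iv_z+i(c-\delta)v_\tau+u&=&0. \label{v}
\end{eqnarray}
Here $u$ and $v$ are the surface and core amplitudes, $2c$ is their group-velocity mismatch, and $\gamma>0$ measures the third-order dispersion. We identify a function of the frequency $\omega$ with the corresponding function of $D=i\partial_\tau$. The $L^p$ norm is $\|\cdot\|_p$, with $p=2$ if the subscript is omitted, and $C$ stands for positive constants.

We begin with the linear spectrum. Let $s=c-\delta$ and $p(\omega)=\gamma\omega^3+\omega^2/2+2c\omega$. The wavenumbers of the waves $\exp(ikz-i\omega\tau)$ are the eigenvalues $k_\pm$ of the matrix $H$,
\begin{equation}
H(\omega)=\begin{pmatrix}s\omega-p&1\\1&s\omega\end{pmatrix},\qquad
k_\pm(\omega)=s\omega+\frac{-p\pm\sqrt{p^2+4}}{2}. \label{spectrum}
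\end{equation}
Note that $k_+-k_-\ge2$. For $s\le0$ the values of $k_\pm$ leave no gap. For $s>0$, we have $k_\pm\to\pm\infty$ as $|\omega|\to\infty$, and the gap is the interval between $k_l=\max k_-$ and $k_u=\min k_+$, provided that $k_l<k_u$. The $uu$ element of $(\zeta-H)^{-1}$ is
\begin{equation}
G(\omega;\zeta)=\frac{w_-}{\zeta-k_-}+\frac{w_+}{\zeta-k_+}
=\frac{s\omega-\zeta}{1+(s\omega-\zeta)(p-s\omega+\zeta)}, \label{G}
\end{equation}
where $w_\pm(\omega)>0$ are the squared first components of the unit eigenvectors. A real $\zeta$ lies in the gap exactly when the last denominator is positive for all $\omega$. This holds for $\zeta=0$ and small $s>0$. Further, $k_u-k_l$ is concave in $s$, being a minimum of affine functions, and is negative for large $s$. Hence the gap is open precisely in an interval $\delta_{\min}<\delta<c$, and its width vanishes at $\delta_{\min}$.

A soliton is a nonzero localized solution $(u,v)=e^{ikz}\Phi(\tau)$, $\Phi=(U,V)$. With $A=k-H$, it obeys $A\Phi=(|U|^2U,0)$. In the gap this is equivalent to
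\begin{equation}
U=K\,|U|^2U,\qquad K=G(\,\cdot\,;k). \label{scalar}
\end{equation}
The energy and action of the soliton are
\begin{equation}
E=\|\Phi\|^2,\qquad S=\langle A\Phi,\Phi\rangle-\tfrac12\|U\|_4^4=\tfrac12\|U\|_4^4. \label{ES}
\end{equation}
We call a function \textit{symmetric} if $f(-\tau)=\bar f(\tau)$, that is, if its Fourier transform is real. The solitons computed in Ref.~\cite{MM} have this property. A soliton will be called \textit{fundamental} if it has the least action either among all solitons, or among the symmetric ones, at given $k$ and $\delta$.

\medskip
\noindent\textbf{Result I.} \textit{For every $\gamma>0$, $c$, $\delta\in(\delta_{\min},c)$ and $k\in(k_l,k_u)$, fundamental solitons of both kinds exist. They are smooth and exponentially localized.}
\medskip

The proof uses the dual variational method \cite{dual} and the idea of concentration compactness \cite{Lions}. It applies to any real $K$ which is positive on some interval and has $\|K\|_*=\|K\|_{4/3}+\|K\|_\infty<\infty$. Our $K$ is positive for $\omega>k/s$ and decays as $\omega^{-3}$. The Hausdorff-Young and H\"older inequalities give
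\begin{equation}
\|Kf\|_4\le C\|K\|_2\|f\|_{4/3},\qquad
\|Kf\|_2+\|\widehat{Kf}\|_1\le C\|K\|_*\|f\|_{4/3}. \label{HY}
\end{equation}
Therefore
\begin{equation}
M=\sup_f\frac{\langle f,Kf\rangle}{\|f\|_{4/3}^2} \label{M}
\end{equation}
is finite and positive. Let $f_n$ be any maximizing sequence with $\|f_n\|_{4/3}=1$. The gradient of the quotient is uniformly continuous near the unit sphere. It must tend to zero along the sequence, since otherwise the quotient could be raised above $M$. Thus
\begin{equation}
Kf_n-M|f_n|^{-2/3}f_n\to0\quad\text{in }L^4. \label{PS}
\end{equation}
As $M^2-o(1)\le\|Kf_n\|_4^2\le C\|Kf_n\|_\infty$, we can shift $f_n$ by some $\tau_n$ so that $|Kf_n(0)|\ge1/C$. By Eq.~(\ref{HY}), the value of $Kf$ at a point is a bounded functional of $f$. So a subsequence has a weak limit $f\neq0$, and $Kf_n\to Kf$ pointwise and boundedly. Equation (\ref{PS}) now shows that $f_n\to f$ locally in $L^{4/3}$, and that $Kf=M|f|^{-2/3}f$. Consequently,
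\[
M\|f\|_{4/3}^{4/3}=\langle f,Kf\rangle\le M\|f\|_{4/3}^2.
\]
This forces $\|f\|_{4/3}=1$, so $f_n\to f$ in norm, and $U=M^{-1/2}|f|^{-2/3}f$ solves Eq.~(\ref{scalar}). For any soliton, the quotient (\ref{M}) evaluated at $|U|^2U$ equals $(2S)^{-1/2}$. Hence maximizers correspond exactly to solitons of least action.

Let $M_s$ be the supremum over symmetric functions. We must prevent a maximizing sequence from splitting into two mirror images. Shift the continuous maximizer $f$ so that $f(0)\ne0$, and write $f=f_1+if_2$ with symmetric $f_1,f_2$. Since $K$ is real, $M=\langle f_1,Kf_1\rangle+\langle f_2,Kf_2\rangle$. The reverse Minkowski inequality in $L^{2/3}$ yields
\begin{equation}
M\le M_s\big\||f_1|^2+|f_2|^2\big\|_{2/3}
=\frac{M_s}{2}\left[\int\big(|f(\tau)|^2+|f(-\tau)|^2\big)^{2/3}d\tau\right]^{3/2}<\sqrt2\,M_s. \label{strict}
\end{equation}
The last inequality is strict because the two terms overlap. Now repeat the previous argument for a symmetric maximizing sequence, obtaining a limit $f\neq0$ with $Kf=M_s|f|^{-2/3}f$. If $|\tau_n|\to\infty$, the sequence contains two separate copies of this limit, so $\|f\|_{4/3}^{4/3}\le1/2$. Then $M_s\le M\|f\|_{4/3}^{2/3}\le M/\sqrt2$, contrary to Eq.~(\ref{strict}). The shifts are therefore bounded and can be omitted, which gives a symmetric maximizer.

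By Eq.~(\ref{HY}), $U$ is bounded and vanishes at infinity, and iteration of Eq.~(\ref{scalar}) makes it smooth. The convolution kernel of $K$ is bounded by $Ce^{-a_0|\tau|}$ with some $a_0>0$. Multiply Eq.~(\ref{scalar}) by $\exp[a_0\min(|\tau|,N)/2]$, take the supremum, absorb the contribution of the region where $|U|$ is small, and let $N\to\infty$. This gives
\begin{equation}
|U(\tau)|\le Ce^{-a_0|\tau|/2}. \label{decay}
\end{equation}
The component $V$ is also the convolution of $|U|^2U$ with an exponentially decaying kernel. Result I is proved.

The construction has a \textit{continuity property} that will be used twice. Suppose that $\|K_n\|_*$ is bounded, $K_n\to K_0$ pointwise, and the positive part of $K_n-K_0$ tends to zero in $L^2$. Suppose also that $K_0$ has just one soliton $U_0$, up to shift and phase. Then \textit{fundamental solitons of $K_n$ converge to $U_0$ in $L^2\cap L^\infty$, up to shift and phase.} Indeed, uniqueness allows us to take $U_0$ symmetric. The trial function $f_0=|U_0|^2U_0$ gives $\liminf M_s(K_n)\ge M(K_0)$, while $\langle f,K_nf\rangle\le\langle f,K_0f\rangle+o(1)$ uniformly on the unit sphere. So maximizers of either kind for $K_n$ form a maximizing sequence for $K_0$, and converge in $L^{4/3}$. The claim follows from Eq.~(\ref{HY}), since $(K_n-K_0)\hat f_0\to0$ in $L^1\cap L^2$ by dominated convergence.

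We proceed to stability. The linearization about a soliton is a relatively compact perturbation of the free problem, so its essential spectrum produces no growth. The soliton is \textit{spectrally stable} if it has no exponentially growing eigenmode in $L^2$.

\medskip
\noindent\textbf{Result II.} \textit{Let $\delta_{\min}\le\delta_0<c$. Suppose that, at $\delta=\delta_0$, each branch $k_\pm(\omega)$ has only one stationary point, with nonzero curvature. For every $\nu\in(0,1)$ there is $\varepsilon_0>0$ such that all fundamental solitons with $|\delta-\delta_0|<\varepsilon_0$ and}
\begin{equation}
0<k-k_l\le\min\{\varepsilon_0^2,\ \nu(k_u-k)\} \label{region}
\end{equation}
\textit{are spectrally stable.}
\medskip

For $\delta_0=\delta_{\min}$ the gap is narrow, and only the second restriction in Eq.~(\ref{region}) matters. The stability region then comes arbitrarily close, in relative terms, to the middle of the gap.

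The hypothesis holds for \textit{all} boosts in the example of Ref.~\cite{MM}, $c=1$, $\gamma=0.3$. To see this, let $y=k_+-s\omega>0$, so that $p=1/y-y$. Differentiation gives
\begin{gather}
\pm(p^2+4)^{3/2}k_\pm''=Z\mp(3y^{\pm1}+y^{\pm3})p'', \label{curv}\\
Z=2p'^2-pp''\ge(12\gamma c+\tfrac16)\omega^2+6c\omega+8c^2. \nonumber
\end{gather}
In the example, $p$ has the sign of $\omega$, $p''=1.8\omega+1$, and $Z\ge3.76\omega^2+6\omega+8>\max\{5,4|p''|\}$. This makes the right-hand side of Eq.~(\ref{curv}) positive, except possibly for the upper sign at $-5/9<\omega<0$. There $|p|\le2|\omega|$, so $y\le e^{|\omega|}$ and $(3y+y^3)p''\le3+e^{2/3}<5$. Thus $k_-''<0<k_+''$ everywhere.

The hypothesis also holds for any fixed $\gamma$ and $\delta/c\in(-1,1)$ when $c$ is large. In that case $p'>0$ and $Z/|p''|\to\infty$ uniformly in $\omega$, so $k_-''<0$. At a stationary point of $k_+$, the quantity $y^2=s/(p'-s)$ stays bounded. Every such point is therefore a nondegenerate minimum, and there is only one.

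To prove Result II, assume that there is a sequence of unstable fundamental solitons with $\delta\to\delta_0$, $\varepsilon^2=k-k_l\to0$, and $g=(k_u-k)/\varepsilon^2\ge1/\nu$. We pass to subsequences freely. Near the extrema,
\[
k_-\approx k_l-m_l(\omega-\omega_l)^2,\qquad k_+\approx k_u+m_u(\omega-\omega_u)^2.
\]
Put $w_l=w_-(\omega_l)$ and $w_u=w_+(\omega_u)$. The numbers $m_{l,u}$ and $w_{l,u}$ have positive limits, which we denote by the same letters. Introduce
\[
x=\varepsilon\tau,\qquad U=\varepsilon e^{-i\omega_l\tau}R(x),\qquad \omega=\omega_l+\varepsilon\eta,\qquad \Lambda=(\omega_u-\omega_l)/\varepsilon.
\]
The matrix $A/\varepsilon^2$ has eigenvalues $\alpha_-(\eta)\ge1$ and $-\alpha_+(\eta)\le-g$. The hypothesis implies
\begin{equation}
\alpha_-\ge(1+|\eta|)/C,\qquad \alpha_+\ge(1+|\eta-\Lambda|)/C. \label{alpha}
\end{equation}
Locally uniformly, $\alpha_-\to1+m_l\eta^2$, and $\alpha_+\to\infty$ because $k_+-k_-\ge2$. The continuity property thus applies to the rescaled symbol $w_-/\alpha_--w_+/\alpha_+$, whose limit is that of the nonlinear Schr\"odinger (NLS) equation. It gives
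\begin{equation}
R\to R_0=\sqrt{2/w_l}\,\mathrm{sech}(x/\sqrt{m_l})\quad\text{in }L^2\cap L^\infty. \label{R0}
\end{equation}

We also need the convolution kernel $\check G$ of $G$. Uniformly for $\delta$ near $\delta_0$ and nonreal $\zeta$ in a thin strip around the real axis,
\begin{equation}
\check G(\tau;\zeta)=\frac{w_le^{-i\omega_l\tau-q_l|\tau|}}{2m_lq_l}-\frac{w_ue^{-i\omega_u\tau-q_u|\tau|}}{2m_uq_u}+O(1+|\tau|^{1/2}), \label{kernel}
\end{equation}
where $m_lq_l^2=\zeta-k_l$, $m_uq_u^2=k_u-\zeta$ and $\mathrm{Re}\,q_{l,u}>0$. Indeed, $\check G$ is a sum of residues, and $|e^{-i\omega\tau}|\le1$ at each contributing pole. For large $|\zeta|$ the four poles, $\omega\approx\zeta/s$ and $\gamma\omega^3\approx-\zeta$, are simple and have small residues. For bounded $\zeta$ it is enough, by compactness, to work near a fixed real value. Poles that are nonreal or simple at that value contribute $O(1)$. By hypothesis, the only other possibility is a double pole at $\omega_l$ or $\omega_u$.

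In the former case write $k_l-k_-=m_l\xi(\omega)^2$, with $\xi$ real-analytic and $\xi'(\omega_l)=1$. The poles are at $\xi=\pm iq_l$, i.e., at $\omega_l\pm iq_l+O(q_l^2)$, one in each half-plane. The residues of $G$ there are $\pm w_l/(2im_lq_l)+O(1)$. Their contribution differs from the first term of Eq.~(\ref{kernel}) by $O(1+\min\{|q_l|^{-1},|q_l\tau|\})$, as required. The latter case is identical.

At $\zeta=k$, the same poles have residues $O(1/\varepsilon)$ and lie at least $\varepsilon/C$ from the real axis. The rescaled kernel is then bounded by $Ce^{-a_0|x|}$, with a fixed $a_0>0$. The derivation of Eq.~(\ref{decay}) gives the uniform bound $|R|\le Ce^{-a_0|x|/2}$.

Now add to $\Phi$ the perturbation $e^{-i\omega_l\tau}(ae^{i\varepsilon^2\mu z}+\bar be^{-i\varepsilon^2\bar\mu z})$, where $a$ and $b$ have two components each. For $\psi=(a,b)$ we obtain
\begin{equation}
(\mathcal L+\mu\sigma)\psi=0,\qquad \mathcal L=\mathcal A-\mathcal W,\qquad
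\mathcal W=\begin{pmatrix}2|R|^2&R^2\\ \bar R^2&2|R|^2\end{pmatrix}\ge0. \label{BdG}
\end{equation}
Here $\sigma(a,b)=(a,-b)$. The operator $\mathcal A$ acts on $a$ as $A/\varepsilon^2$, and on $b$ in the same way with $\eta\to-\eta$. The matrix $\mathcal W$ acts on the first components $(a_1,b_1)$. Instability means $\mathrm{Im}\,\mu\ne0$. As $\sigma\mathcal A$ is self-adjoint, $|\mathrm{Im}\,\mu|\le\|\mathcal W\|\le C$. The symmetry $\mu\to-\bar\mu$ allows us to take $\mathrm{Re}\,\mu\ge0$. We fix $\vartheta\in(\nu,1)$ and distinguish two cases.

\textit{The first case is $\mathrm{Re}\,\mu\le\vartheta g$.} Define
\[
\mathcal L_0=1-m_l\partial_x^2-w_lR_0^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
By Weinstein's theorem for the cubic NLS equation \cite{Weinstein}, the kernel $\mathcal N_0$ of $\mathcal L_0$ is spanned by $(R_0,-R_0)$ and $(R_0',R_0')$, and $\langle\mathcal L_0h,h\rangle>0$ for every nonzero $h\in H^1$ orthogonal to both $\mathcal N_0$ and $\sigma\mathcal N_0$.

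Consider any sequence such that $\|\psi\|=1$, $\langle\mathcal L\psi,\psi\rangle=0$, and $\chi=(\mathcal L+\mu\sigma)\psi$ converges in $L^2$. Split it according to the two branches, $\psi=\psi_-+\psi_+$. Since $|\alpha_+\mp\mu|\ge(1-\vartheta)\alpha_+$, the norm $\|\alpha_+\psi_+\|$ is bounded, and so $\psi_+\to0$ weakly. The identity
\begin{equation}
\langle\alpha_-\psi_-,\psi_-\rangle=\langle\alpha_+\psi_+,\psi_+\rangle+\langle\mathcal W\psi,\psi\rangle \label{balance}
\end{equation}
and Eq.~(\ref{alpha}) show that $\psi_-$ is bounded in $H^{1/2}$. Hence $\mathcal W\psi_-$ converges in norm. The real part of $\langle\chi,\psi_+\rangle$ now gives
\[
(1-\vartheta)\langle\alpha_+\psi_+,\psi_+\rangle+\langle\mathcal W\psi_+,\psi_+\rangle
\le|\langle\mathcal W\psi_-+\chi,\psi_+\rangle|\to0.
\]
The weak limit of $\psi$ has the form $(h_1e_-,h_2e_-)$, where $e_-$ is the unit eigenvector of the lower branch at $\omega_l$. We identify it with $h=(h_1,h_2)$. The left-hand side of Eq.~(\ref{balance}) is at least $1-o(1)$, and is weakly lower semicontinuous. Therefore
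\begin{equation}
h\in H^1,\qquad h\ne0,\qquad\langle\mathcal L_0h,h\rangle\le0. \label{limit}
\end{equation}

Apply this first, with $\mu=0$, to an orthonormal basis of the plane $\mathcal N\subset\ker\mathcal L$ generated by phase rotation and translation. The basis vectors obey $\varphi=\mathcal A^{-1}\mathcal W\varphi$, and $\mathcal A^{-1}$ converges strongly. So they converge in norm to an orthonormal basis of $\mathcal N_0$. Note also that $\sigma\mathcal N\perp\mathcal N$, because $\int(|\Phi|^2)'d\tau=0$.

Next, take the unstable mode. As $\mu$ is nonreal, it satisfies $\langle\mathcal L\psi,\psi\rangle=0$ and $\psi\perp\sigma\mathcal N$. Write $\psi=\psi_\perp+\varphi$ with $\varphi\in\mathcal N$, $\psi_\perp\perp\mathcal N$ and $\|\psi_\perp\|=1$. Then $\psi_\perp\perp\sigma\mathcal N$, $\langle\mathcal L\psi_\perp,\psi_\perp\rangle=0$, and
\[
(\mathcal L+\mu\sigma)\psi_\perp=-\mu\sigma\varphi.
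\]
Taking the product with $\sigma\varphi$ and using $\mathcal L\sigma\varphi=[\sigma,\mathcal W]\varphi$, we find $\|\mu\varphi\|\le C$. The right-hand side thus converges, and Eq.~(\ref{limit}) applies to $\psi_\perp$. Its limit is orthogonal to $\mathcal N_0$ and $\sigma\mathcal N_0$, which contradicts Weinstein's theorem.

\textit{The second case is $\mathrm{Re}\,\mu>\vartheta g\ge\vartheta/\nu>1$.} Here the mode may resonate with the upper branch. Let $\rho=e^{-a_0|x|/4}$ and $h=\rho\,(a_1,b_1)$. This function is nonzero, since $\mathcal A+\mu\sigma$ is invertible, and we normalize it by $\|h\|=1$. The matrix $Y=\mathcal W/\rho^2$ converges uniformly to a limit $Y_0$, with diagonal part $Y_d$ and off-diagonal part $Y_o$. Equations (\ref{kernel}) and (\ref{BdG}) give
\begin{gather}
h=(G_l-G_u)Yh+O(\varepsilon^{1/2}), \label{BS}\\
G_l=w_l\,\rho\,(1+\mu\sigma-m_l\partial_x^2)^{-1}\rho,\qquad
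G_u=w_u\,\rho\, e^{-i\sigma\Lambda x}(g-\mu\sigma-m_u\partial_x^2)^{-1}e^{i\sigma\Lambda x}\rho. \nonumber
\end{gather}
The operator $G_l$ is bounded, but $G_u$ diverges as $\mu\to g$.

The divergence is harmless because the soliton \textit{repels} waves at the upper edge. By the resolvent identity, $\tilde G=(1+G_uY_d)^{-1}G_u$ is obtained from $G_u$ by adding the potential $2w_uR_0^2>0$ to $-m_u\partial_x^2$. We recall the standard properties of the Jost solutions, which behave as $e^{\mp qx}$ at $x\to\pm\infty$ \cite{DT}. They are continuous in $q$ for $\mathrm{Re}\,q\ge0$. Their Wronskian grows like $2q$, and for a positive potential it does not vanish at $q\ne0$. It does not vanish at $q=0$ either: the solution that tends to $1$ at $+\infty$ is convex and nonconstant, hence unbounded at $-\infty$. The Green's function is therefore continuous in $q$ and bounded by $C(1+|x|)(1+|x'|)/(1+|q|)$. Thus, apart from the factors $e^{\pm i\Lambda x}$, the entries of $\tilde G$ belong to a norm-compact set of compact operators, and vanish as $|q|\to\infty$. The same is true of $G_l$.

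Add $G_uY_dh$ to both sides of Eq.~(\ref{BS}), and multiply by the bounded operator $(1+G_uY_d)^{-1}=1-\tilde GY_d$. For $\tilde h=h-G_lY_0h$ this yields
\begin{equation}
\tilde h=-\tilde GY_0G_lY_0h-\tilde GY_o\tilde h+o(1). \label{htilde}
\end{equation}
We claim that $\tilde GY_0G_l\to0$ and $\tilde GY_o\tilde G\to0$ in norm. If $\mu\to\infty$, this holds because $G_l$ and the second diagonal entry of $\tilde G$ tend to zero. If $\mu$ is bounded, so is $g$, and $k_u-k_l\to0$. Then $k_+-k_-\ge2$ keeps $\omega_u$ away from $\omega_l$, so $|\Lambda|\to\infty$. Each entry of the two products contains a factor $e^{\pm i\Lambda x}$ or $e^{\pm2i\Lambda x}$ between two compact operators, and tends to zero by the Riemann-Lebesgue lemma.

Iterating Eq.~(\ref{htilde}) once, we conclude that $h-G_lY_0h\to0$. For $\mu\to\infty$ this contradicts $\|h\|=1$. For bounded $\mu$, compactness gives a nonzero solution of $h=G_lY_0h$ at a limiting value with $\mathrm{Re}\,\mu>1$. Then $h/\rho$ is a bounded null vector of $\mathcal L_0+\mu\sigma$. The four independent solutions of this differential equation are known \cite{Kaup}, and can be checked by substitution. In units with $m_l=1$, they are
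\[
e^{-qx}\big(-\mathrm{sech}^2x,\ (q+\tanh x)^2\big),\quad q^2=1-\mu;\qquad
e^{-\tilde qx}\big((\tilde q+\tanh x)^2,\ -\mathrm{sech}^2x\big),\quad \tilde q^2=1+\mu.
\]
Since $q^2,\tilde q^2\ne0,1$, a bounded combination exists only for imaginary $q$, and consists of the two solutions with $\pm q$. The integral equation requires its second component to behave as $\mathrm{const}\cdot e^{-q|x|}$ at both ends, with the same $q$. The condition at $+\infty$ removes one of the two solutions, and that at $-\infty$ removes the other. This contradiction proves Result II.

Stability does not, however, extend to the whole family. Consider the function
\begin{equation}
\Delta(\theta)=3-4\theta\cot\theta-4\theta^2,\qquad0<\theta<\pi. \label{Delta}
\end{equation}
The Taylor series of $\theta\cot\theta$ shows that $\Delta$ is convex in $\theta^2$. As $\Delta(0)=-1$ and $\Delta\to+\infty$ at $\pi$, it has a single zero, $\theta_c\approx2.76$, with $-\cos\theta_c\approx0.928$.

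\medskip
\noindent\textbf{Result III.} \textit{Fix $\gamma>0$, $\beta\in(-1,1)$ and $\theta\in(\theta_c,\pi)$, and let $\delta=\beta c$ and $k=-\sqrt{1-\beta^2}\cos\theta$. For all sufficiently large $c$, this $k$ lies in the gap, and the fundamental soliton is unique up to shift and phase. It satisfies the Vakhitov-Kolokolov (VK) condition \cite{VK}, $dE/dk>0$. Nevertheless, it has an eigenmode growing as $e^{\lambda z}$, with real $\lambda\ge\lambda_0>0$ and $\lambda_0$ independent of $c$. It is also orbitally unstable in $H^1$ under Eqs.~(\ref{u}) and (\ref{v}).}
\medskip

To prove this, we now set $x=\tau/c$ and $\omega=\eta/c$, and let $D$ and all integrals refer to $x$. The diagonal entries of $A$ become $k+\eta\,d_c(\eta)$ and $k-(1-\beta)\eta$, where
\[
d_c=1+\beta+\frac{\eta}{2c^2}+\frac{\gamma\eta^2}{c^3}\ge1+\beta-\frac1{16\gamma c}.
\]
Let $r=\sqrt{1-\beta^2}$ and $\kappa=k/r=-\cos\theta$. In the limit $c=\infty$, the minimum of $-\det A$ is $1-\kappa^2>0$. The convergence is uniform for bounded $\eta$, and for large $|\eta|$ both diagonal entries exceed $|\eta|/C$ in modulus. Hence $k$ is in the gap for large $c$. For each fixed $\lambda\ge0$, the symbol $(A-i\lambda)^{-1}$ is bounded by $C/(1+|\eta|)$ and converges in $L^{4/3}\cap L^\infty$.

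The limiting soliton is of the familiar Bragg type \cite{exact}. For $\beta=0$ it obeys
\[
U'=i(\kappa-n)U-iV,\qquad V'=iU-i\kappa V,\qquad n=|U|^2.
\]
For a localized solution these equations imply $|V|^2=n$, $\mathrm{Im}(\bar UV)=n'/2$ and $\mathrm{Re}(\bar UV)=\kappa n-n^2/4$. Hence $n'^2=4n^2[1-(\kappa-n/4)^2]$, and
\begin{equation}
n(x)=\frac{4\sin^2\theta}{\cosh(2x\sin\theta)+\cos\theta},\qquad E=2\int n\,dx=8\theta. \label{n}
\end{equation}
These relations also determine $U'/U$. The soliton is thus unique up to shift and phase, has no zeros, and is smooth in the parameters. Since $\partial_kS=E$, its action is $8F(\kappa)$, where
\[
F=\sin\theta-\theta\cos\theta,\qquad F'(\kappa)=\theta,\qquad F''(\kappa)=1/\sin\theta.
\]
For general $\beta$, the substitution $\eta=k/(1-\beta)+\xi/r$ gives
\[
\frac1K=\sqrt{\frac{1+\beta}{1-\beta}}\left(2\kappa+\xi+\frac1\xi\right).
\]
This reduces the problem to $\beta=0$. We get $|U|^2=\sqrt{(1+\beta)/(1-\beta)}\,n(x/r)$ and $S=jF(k/r)$, with $j=8(1+\beta)^{3/2}(1-\beta)^{-1/2}$. The Hessian matrix $S''$ of $S(k,\beta)$ has the elements
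\[
S_{kk}=\frac{jF''}{r^2},\qquad S_{k\beta}=\frac{j(2F'+\beta\kappa F'')}{r^3},\qquad
S_{\beta\beta}=\frac{j[3F+(1+4\beta)\kappa F'+\beta^2\kappa^2F'']}{r^4}.
\]
It follows that
\begin{equation}
\det S''=\frac{j^2}{r^6}\left[F''(3F+\kappa F')-4F'^2\right]=\frac{j^2}{r^6}\,\Delta(\theta)>0. \label{det}
\end{equation}

The role of such determinants is known from the theory of Grillakis, Shatah and Strauss \cite{GSS}, and the instability in question is of the translational type found in Ref.~\cite{BPZ}. The theory of Ref.~\cite{GSS} requires finitely many negative directions of the Hamiltonian, so it does not apply here. Instead, we count negative directions in the dual problem, where there is only one.

Regard $L^2$ as a real space, with the product $\mathrm{Re}\int\bar f_1f_2\,dx$. Let $Wf=2|U|^2f+U^2\bar f$, a nonnegative symmetric operator, and let $B\psi=W^{1/2}\psi_1$ for $\psi=(\psi_1,\psi_2)$. The linearized equation is $i\psi_z=L\psi$, with $L=A-B^*B$. It has a solution $e^{\lambda z}\psi$ with real $\lambda$ exactly when the operator
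\begin{equation}
T(\lambda)=1-B(A-i\lambda)^{-1}B^* \label{T}
\end{equation}
has a kernel. This is the identity plus a compact operator. When invertible, such an operator has a Leray-Schauder index $(-1)^N$, where $N$ is the total algebraic multiplicity of its negative eigenvalues. The index is locally constant and multiplicative \cite{Deimling}. It equals $+1$ for $\lambda>\|B\|^2$. We show that, at $c=\infty$, it equals $-1$ for small $\lambda>0$.

The operator $T(0)=1-W^{1/2}KW^{1/2}$ is symmetric, and has the eigenvector $W^{1/2}U$ with eigenvalue $-2$. The second variation of the quotient (\ref{M}) at its maximizer $|U|^2U$ gives $\langle f,Kf\rangle\le\langle f,W^{-1}f\rangle$ for continuous, compactly supported $f\perp U$. Hence $T(0)\ge0$ on the orthogonal complement of $W^{1/2}U$, and there is exactly one negative eigenvalue. The kernel of $T(0)$ is $B\ker L$. The equation $L\psi=0$ is a real fourth-order differential system, whose solutions decaying at $+\infty$ form a plane. So $\ker L$ is spanned by the symmetry modes $\varphi_m=iX_m\Phi$, where $X_1=1$ and $X_2=D$.

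Let $\partial_1=\partial_k$ and $\partial_2=\partial_\beta$, so that $\partial_mA=X_m$. Differentiation of the stationary equation and of the action gives $L\partial_m\Phi=i\varphi_m$ and $\partial_mS=\langle X_m\Phi,\Phi\rangle$. Since $T(\lambda)B=B(A-i\lambda)^{-1}(L-i\lambda)$, we obtain
\begin{equation}
T(\lambda)\,\frac{B(\varphi_m+\lambda\partial_m\Phi)}{\lambda^2}=-B(A-i\lambda)^{-1}i\partial_m\Phi. \label{chain}
\end{equation}
As $B^*B\varphi_{m'}=A\varphi_{m'}$, the product of the right-hand side with $B\varphi_{m'}$ tends, for $\lambda\to0$, to
\[
-\langle\varphi_{m'},i\partial_m\Phi\rangle=-\tfrac12\partial_m\partial_{m'}S.
\]
Define $J_\lambda$ as the identity on $(\ker T(0))^\perp$, and by $J_\lambda B\varphi_m=\lambda^{-2}B(\varphi_m+\lambda\partial_m\Phi)$ on the kernel. It is the product of a near-identity map and a positive rescaling, so its index is $+1$. By Eq.~(\ref{chain}), $T(\lambda)J_\lambda$ converges in norm to a block-triangular operator. One diagonal block is $T(0)$ on $(\ker T(0))^\perp$, which has index $-1$. The other is $-S''/2$ multiplied by the inverse Gram matrix of $B\varphi_1,B\varphi_2$. Its determinant is positive by Eq.~(\ref{det}). Thus $T(\lambda_0)$ is invertible, with index $-1$, for some small $\lambda_0>0$.

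Now return to finite $c$. By the continuity property, fundamental solitons converge in $L^2\cap L^\infty$ to the limiting one, $U_\infty$. Therefore $T(\lambda_0)$ converges in norm, and has index $-1$ for large $c$. The index changes between $\lambda_0$ and $\infty$, which proves the existence of a growing mode with $\lambda>\lambda_0$.

To verify uniqueness and the VK condition, take $U_\infty$ symmetric. The linearization $1-KW$ of Eq.~(\ref{scalar}) at $U_\infty$ is the identity plus a compact operator, both in $L^2$ and in $L^2\cap L^\infty$. Its kernel is spanned by $iU_\infty$ and $U_\infty'$, and contains no nonzero symmetric function. The implicit function theorem gives a branch of symmetric solitons which converges, together with its $k$-derivative, as $c\to\infty$. Here we use the convergence of $A^{-1}$ and of $\partial_kA^{-1}=-A^{-2}$ in $L^2\cap L^\infty$. On this branch $dE/dk\to S_{kk}>0$. Any other soliton close to $U_\infty$ can be made orthogonal to $iU_\infty$ and $U_\infty'$ by a small shift and phase rotation. Its difference $f$ from the symmetric soliton is then orthogonal to the kernel and obeys $(1-KW)f=o(\|f\|)$. Hence $f=0$, and the branch consists of the fundamental solitons.

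Finally, the nonlinear instability follows by the argument of Ref.~\cite{HPW}. As $H^1$ is an algebra, propagation over a unit distance maps a small perturbation $\psi$ to $P\psi+O(\|\psi\|^2)$, all norms now being in $H^1$. The linear map $P$ has spectral radius $\Gamma\ge e^{\lambda_0}>1$, and an approximate eigenvalue of that modulus. Taking the real or imaginary part of an approximate eigenvector, we find, for each $N$, a vector $\psi_N$ such that
\[
\|P^m\psi_N\|\le2\Gamma^m\quad(0\le m\le N),\qquad \|(P-1)P^N\psi_N\|\ge\Gamma^N/C.
\]
Since $P-1$ annihilates the tangent plane of the soliton's orbit under shifts and phase rotations, $P^N\psi_N$ is at least $\Gamma^N/C$ away from that plane. Start from the perturbation $t\Gamma^{-N}\psi_N$, with a small fixed $t$. Induction, using $\|P^m\|\le C\Gamma^{3m/2}$, bounds the nonlinear correction at step $m\le N$ by $Ct^2\Gamma^{2(m-N)}$. At $z=N$ the distance from the orbit is therefore at least $t/C-Ct^2>0$, while the initial perturbation tends to zero as $N\to\infty$. Result III is proved.

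In conclusion, we have shown that solitons, including ones with the symmetry seen in the simulations, exist at every point of the bandgap of the hollow-fiber model, for every boost at which the gap is open. In the example of Ref.~\cite{MM}, they are spectrally stable near the lower edge for every such boost, and in nearly the whole lower half of the gap when $\delta$ is close to $\delta_{\min}$. For a large group-velocity mismatch, the fundamental family has both stable and unstable members. The instability occurs for $-\cos\theta_c<k/\sqrt{1-\delta^2/c^2}<1$, includes quiescent solitons, and is not detected by the VK criterion.

The proofs do not give numerical values of $\varepsilon_0$ or of the required mismatch. In particular, they do not establish an instability at $c=1$. Oscillatory instabilities may set in below the threshold $\theta_c$, as they do in Bragg gratings \cite{BPZ}. The exact stability border, and the nonlinear stability of the solitons of Result II, remain open problems.

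\end{document}
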